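\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Spanning subgraphs by edge deletion]{Spanning subgraphs with
degree constraints: a proof by edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner's generalization of the Heilmann--Lieb Theorem gives sectors,
discs, and exteriors of discs in which a degree-weighted generating
function for the spanning subgraphs of a graph has no zeros. We prove
it in full by deleting one edge and factoring a quadratic. Neither
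polarization nor the Grace--Szeg\H{o}--Walsh Coincidence Theorem is
needed, and the induction involves only polynomials in one variable.
\end{abstract}
\maketitle

\section{Introduction.}

Throughout, $G=(V,E)$ is a finite graph in which loops and multiple
edges are allowed. For $H\subseteq E$ and $v\in V$, let $\deg(H,v)$
count the edges of $H$ at $v$, with loops counted twice. Fix
$D:V\to\NN$ with $D(v)\geq\deg(G,v)$ for all $v$, and give each vertex
a sequence $\bu^{(v)}=(u^{(v)}_0,\ldots,u^{(v)}_{D(v)})$ of complex
numbers, its \emph{fugacities}. The polynomial to be studied is
$$F(\bz):=\sum_{H\subseteq E}\ \prod_{v\in V}
u^{(v)}_{\deg(H,v)}\,z_v^{\deg(H,v)}.$$
The \emph{generating function} of a sequence $\bu=(u_0,\ldots,u_d)$ is
$$\Gamma(\bu,y):=\sum_{k=0}^d\binom{d}{k}u_ky^k,$$
and we abbreviate $\Gamma(\bu^{(v)},y)$ to $\Gamma_v(y)$.

Call a polynomial \emph{$\cA$--nonvanishing} if it is identically zero
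or has no zero with all coordinates in the set $\cA\subseteq\CC$. The
relevant sets are the sectors
$\cS[\theta]:=\{z\neq0:\ |\arg z|<\theta\}$, the discs
$\kappa\cD:=\{z:\ |z|<\kappa\}$, and the exteriors
$\kappa\cE:=\{z:\ |z|>\kappa\}$. Our aim is a short proof of the
following result, Theorem 17 of \cite{Wa1}. (It is stated there for
nonnegative fugacities.)

\begin{THM}[Wagner]\label{main}
Let $0\leq\alpha<\pi/2$ and $\kappa>0$.\\
\textup{(a)}\ If every $\Gamma_v$ is $\cS[\pi-\alpha]$--nonvanishing,
then $F$ is $\cS[\pi/2-\alpha]$--nonvanishing.\\
\textup{(b)}\ If every $\Gamma_v$ is $\kappa\cD$--nonvanishing, then so
is $F$.\\
\textup{(c)}\ If every $\Gamma_v$ is $\kappa\cE$--nonvanishing, with
$D(v)=\deg(G,v)$ and $u^{(v)}_{D(v)}\neq0$, then $F$ is
$\kappa\cE$--nonvanishing.
\end{THM}

For example, the fugacities $(1,1,0,\ldots,0)$ select the matchings of
$G$ and give $\Gamma_v(y)=1+D(v)y$. Part (a) with $\alpha=0$ is then
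the multivariate theorem of Heilmann and Lieb \cite{HL}.

The earlier proofs known to us all depend on the
Grace--Szeg\H{o}--Walsh Coincidence Theorem. Wagner \cite{Wa1} uses it
to polarize every variable of $\prod_{vw\in E}(1+z_vz_w)$. In
\cite{Wa2} he deduces from it three forms of the Schur--Szeg\H{o}
composition theorem and applies them vertex by vertex; Bencs,
Csikv\'ari, and Regts \cite{BCR} carry that argument over to
hypergraphs. Borcea and Br\"and\'en \cite{BB} obtain results of this
kind from their theory of stability preservers, which also rests on the
Coincidence Theorem.

Closest to our argument is the method of Ruelle \cite{Ru1,Ru2}. He
polarizes each $\Gamma_v$, producing one variable for each end of each
edge, controls the zeros by the Coincidence Theorem, and then joins the
ends by Asano contraction \cite{As}. Guo, Liao, Lu, and Zhang (Section
2 of \cite{GLLZ}) obtain in this way what is essentially the
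half--plane case of Proposition \ref{key} below.

The point of this note is that the polarization stage can be left out.
Delete an edge, and replace $u_k$ by $u_k+xu_{k+1}$ at both of its
ends, with the same number $x$. The result is a smaller instance of the
same problem, so a single induction does the work of both the
Coincidence Theorem and the subsequent passage through the graph. That
induction treats discs and half--planes together, and needs no extra
argument for loops, for $D(v)>\deg(G,v)$, or for $\deg\Gamma_v<D(v)$.

The two facts used in the induction step are not new. One is Laguerre's
theorem on polar derivatives, the usual starting point for Grace's
theorem (Sections 13 and 15 of \cite{Ma}); we include its brief proof.
The other is that the outer coefficients of a quadratic determine the
product of its roots. This is a one-variable form of Asano contraction,
as used in \cite{GLL} and Section 3.3 of \cite{BCR}. As in \cite{Wa1},
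zeros at the origin in part (a) are handled by a limit.

\section{Preliminaries.}

Let $K$ denote either the closed unit disc or the closed right
half--plane, and put
$$K^*:=\{\xi\in\CC:\ 1+\xi y\neq0\ \text{for all}\ y\in K\}.$$
Thus $K^*$ is the open unit disc in the first case, and the open right
half--plane together with $0$ in the second. In both cases
$0\in K^*\subseteq K$. A polynomial $p$ of degree at most $d$ with no
zero in $K$ factors as
\begin{equation}\label{factor}
p(y)=p(0)\prod_{i=1}^d(1+\xi_iy),\qquad p(0)\neq0,\quad \xi_i\in K^*,
\end{equation}
where $d-\deg p$ of the $\xi_i$ are zero.

For $\bu=(u_0,\ldots,u_d)$ with $d\geq1$, and $x\in\CC$, define the
shorter sequence
$$T_x\bu:=(u_0+xu_1,\ u_1+xu_2,\ \ldots,\ u_{d-1}+xu_d).$$

\begin{LMA}[Laguerre]\label{lag}
If $\Gamma(\bu,y)$ has no zero in $K$, and $x\in K$, then
$\Gamma(T_x\bu,y)$ has no zero in $K$.
\end{LMA}
\begin{proof}
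Factor $p(y)=\Gamma(\bu,y)$ as in \eqref{factor}, and fix $y\in K$.
From $d\binom{d-1}{k}=(d-k)\binom{d}{k}=(k+1)\binom{d}{k+1}$ we get
$$\Gamma(T_x\bu,y)=p(y)+\frac{x-y}{d}\,p'(y)
=p(y)\cdot\frac1d\sum_{i=1}^d\frac{1+\xi_ix}{1+\xi_iy}.$$
The map $\xi\mapsto(1+\xi x)/(1+\xi y)$ is constant or a M\"obius
transformation, and it has neither a zero nor a pole in $K^*$. The
image of $K^*$ is therefore a point, or an open disc or half--plane
with at most one boundary point added. This image is convex and omits
$0$, so the average above is nonzero.
\end{proof}

The only result we quote is the following standard fact about limits.

\begin{PROP}[Hurwitz]\label{hur}
Let $\Omega\subseteq\CC^n$ be convex and open. If polynomials of
bounded degree with no zero in $\Omega$ converge coefficientwise, then
their limit is identically zero or has no zero in $\Omega$.
\end{PROP}
For $n=1$ see Theorem 1.3.8 of \cite{RS}. The general case follows by
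restricting to the complex line through any two points of $\Omega$.

\section{Results.}

Write $Z$ for the value of $F$ when every $z_v=1$. It is the sum over
$H\subseteq E$ of the \emph{weights} $\prod_v u^{(v)}_{\deg(H,v)}$.

\begin{PROP}\label{key}
If no $\Gamma_v$ has a zero in $K$, then $Z\neq0$.
\end{PROP}
\begin{proof}
We use induction on the number of edges, for all $D$ and all fugacities
at once. If there are no edges then $Z=\prod_v\Gamma_v(0)\neq0$.

Otherwise, choose an edge $e$ with ends $v$ and $w$. Delete $e$, apply
$T_x$ to the fugacities at $v$, and then apply $T_x$ to the fugacities
at $w$. Each application lowers $D$ by one at that vertex, so the new
$D$ bounds the degrees of $G-e$. Let $q(x)$ be the sum of the new
weights of all $H\subseteq E\smallsetminus\{e\}$. By Lemma \ref{lag}
and the induction hypothesis, $q(x)\neq0$ for all $x\in K$.

If $H$ has degrees $j$ at $v$ and $k$ at $w$, then the ends of $e$
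contribute to its new weight the factor
$$\bigl(u^{(v)}_j+xu^{(v)}_{j+1}\bigr)
\bigl(u^{(w)}_k+xu^{(w)}_{k+1}\bigr),$$
or $u^{(v)}_j+2xu^{(v)}_{j+1}+x^2u^{(v)}_{j+2}$ if $e$ is a loop.
Either way, the constant term of the new weight is the old weight of
$H$, and the coefficient of $x^2$ is the old weight of $H\cup\{e\}$.
Hence
$$q(x)=a+bx+cx^2\qquad\text{with}\qquad Z=a+c.$$
By \eqref{factor}, $q(x)=a(1+\xi x)(1+\eta x)$ with $a\neq0$ and
$\xi,\eta\in K^*$. Since $\xi\in K^*$ and $\eta\in K$, we conclude that
\begin{equation}\label{last}
Z=a(1+\xi\eta)\neq0,
\end{equation}
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If some $\Gamma_v\equiv0$ then $F\equiv0$, so assume that this does not
happen. Replacing each $u^{(v)}_k$ by $u^{(v)}_kz_v^k$ turns $Z$ into
$F(\bz)$ and $\Gamma_v(y)$ into $\Gamma_v(z_vy)$. Proposition \ref{key}
therefore says that
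\begin{equation}\label{scaled}
F(\bz)\neq0\quad\text{whenever}\quad
\Gamma_v(z_vy)\neq0\ \text{ for all } v\in V \text{ and } y\in K.
\end{equation}

For (a), let $K$ be the half--plane. For $\varepsilon>0$, let
$F_\varepsilon$ be formed like $F$, with the same $D$, from the
fugacities whose generating functions are $\Gamma_v(y+\varepsilon)$. If
$z_v\in\cS[\pi/2-\alpha]$ and $y\in K$, then
$z_vy\in\cS[\pi-\alpha]\cup\{0\}$, and so
$z_vy+\varepsilon\in\cS[\pi-\alpha]$. By \eqref{scaled},
$F_\varepsilon$ has no zero in the convex open set
$\cS[\pi/2-\alpha]^V$. As $\varepsilon\to0$ we have
$F_\varepsilon\to F$ coefficientwise, and Proposition \ref{hur} applies.

For (b), let $K$ be the disc. If $|z_v|<\kappa$ and $y\in K$ then
$|z_vy|<\kappa$, so \eqref{scaled} applies directly.

For (c), let $K$ be the disc again, and let every $|z_v|>\kappa$.
Reverse each of the sequences $(u^{(v)}_kz_v^k)_{k=0}^{D(v)}$. Because
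$D(v)=\deg(G,v)$, this exchanges the weights of $H$ and
$E\smallsetminus H$, so the weights still sum to $F(\bz)$. The
generating function at $v$ is now $y^{D(v)}\Gamma_v(z_v/y)$. It is
nonzero for $0<|y|\leq1$, since then $|z_v/y|>\kappa$, and its value at
$y=0$ is $u^{(v)}_{D(v)}z_v^{D(v)}\neq0$. Proposition \ref{key} gives
$F(\bz)\neq0$.
\end{proof}

\section{Weighted and Directed Graphs.}

The same proof gives the edge-weighted version, Theorem 3.2 of
\cite{Wa2}. Multiply the term of $H$ in $F$ by
$\prod_{e\in H}\lambda_e$. The only change in the proof of Proposition
\ref{key} is that \eqref{last} becomes
$$Z=a+\lambda_ec=a(1+\xi\cdot\lambda_e\eta),$$
which is nonzero provided that $\lambda_eK\subseteq K$. So part (a) of
Theorem \ref{main} holds when all $\lambda_e\geq0$, and part (b) holds
when all $|\lambda_e|\leq1$. Part (c) holds when all
$|\lambda_e|\geq1$, since the reversed sequences with edge weights
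$1/\lambda_e$ give the sum $F(\bz)/\prod_{e\in E}\lambda_e$. Other
bounds on the $|\lambda_e|$ reduce to these, because multiplying every
$\lambda_e$ by $r^2$ has the same effect as multiplying every $z_v$ by
$r$.

Section 4 of \cite{Wa1} outlines an analogue for directed graphs, with
separate fugacities and variables for outdegrees and indegrees. To
obtain it, split each vertex $v$ into two vertices $v'$ and $v''$, and
replace each arc from $v$ to $w$ by an undirected edge joining $v'$ to
$w''$. The outdegree and indegree of $v$ become the degrees of $v'$ and
$v''$, and Theorem \ref{main} applies to the new graph as it stands.

\end{document}
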